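# Translation operators and inclusions of tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** To two dominant weights λ, μ of a complex simple Lie algebra we attach an intertwiner S from V(λ)⊗V(μ) to V(μ)⊗V(λ). We show that if S is invertible, then all the inclusions of V(λ)⊗V(μ) predicted by Chari, Fourier and Sagaki hold, and are given by explicit maps. We prove that S is invertible when λ is a multiple of a cominuscule weight and μ−λ is dominant. This gives new inclusions, in particular in types E₆ and E₇. The conjecture itself is not settled here.

## Introduction

Let 𝔤 be a complex simple Lie algebra. Chari, Fourier and Sagaki [CFS] ordered the pairs of dominant weights with a given sum, a pair being larger when its two members are closer together on every coroot. They conjectured that the tensor product of the corresponding simple modules increases along this order. In type A, this is a conjecture of Lam, Postnikov and Pylyavskyy, which extends their Schur positivity theorems [LPP].

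The conjecture is proved in [CFS] for 𝔰𝔩₃, and in every type when the sum of the two weights is a multiple of a minuscule weight. In type A, the inclusion of supports is due to Dobrovolska and Pylyavskyy [DP], and the full statement was recently proved by Speyer [S]. His proof counts lattice points in polytopes specific to type A.

This article looks for the inclusions as explicit maps, defined in the same way in all types. One moves a weight γ from the second factor to the first by passing through the module with extremal weight γ, as for translation functors [J, II.7]. We show that the map which exchanges the two factors in this way factors through every tensor product which the conjecture predicts to be larger. All the predicted inclusions of V(λ)⊗V(μ) thus follow from the invertibility of one operator.

**We fall short of proving this invertibility in general, and therefore of proving the conjecture.** We prove it when λ is a multiple of a cominuscule weight and μ−λ is dominant. In contrast with the minuscule case of [CFS], the other three weights involved may then be supported on the whole Dynkin diagram.

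The article is organised as follows. The results are stated in section 1. In section 2, we show how translation operators compose and prove the criterion. In section 3, we compute them on highest weight vectors. This is used in section 4 to treat the cominuscule case. Two examples are given in section 5.

## 1. Main result

Fix Chevalley generators eᵢ, fᵢ of 𝔤, with simple roots αᵢ and fundamental weights ωᵢ. For an integral weight ξ and a root α, write ξ_α = ⟨ξ, α^∨⟩ and ξᵢ = ⟨ξ, αᵢ^∨⟩. Denote by V(ξ) the finite-dimensional simple module having ξ as an extremal weight. We write ξ ≤ ξ′ if ξ′−ξ is dominant.

**Definition 1.1** ([CFS]). For dominant weights λ, μ, λ′, μ′, we write (λ,μ) ≼ (λ′,μ′) if λ+μ = λ′+μ′ and

$$\min(\lambda_\alpha,\mu_\alpha)\le\min(\lambda'_\alpha,\mu'_\alpha)\quad\text{for every positive root }\alpha .$$

The conjecture states that V(λ)⊗V(μ) then embeds in V(λ′)⊗V(μ′).

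We use the following theorem of Parthasarathy, Ranga Rao and Varadarajan [PRV]. Let λ be dominant and let M be a finite-dimensional module. Let v_λ be a highest weight vector of V(λ), and let v_λ^* be the linear form equal to 1 on v_λ and to 0 on the other weight spaces.

**(PRV)** *The map s ↦ (v_λ^*⊗1)(s) is a bijection from the space of vectors of V(λ)⊗M killed by all the eᵢ onto*

$$K_\lambda(M)=\{u\in M \;:\; e_i^{\lambda_i+1}u=0\text{ for all }i\}.$$

In particular, V(λ+γ) occurs in V(λ)⊗M only if γ is a weight of M.

Suppose that λ and λ+γ are dominant. The weight space V(γ)_γ is a line. The largest power of eᵢ which does not kill it has exponent max(0,−γᵢ), and this is at most λᵢ. Hence V(λ+γ) occurs exactly once in V(λ)⊗V(γ).

**Definition 1.2.** Assume that λ, μ, λ+γ and μ−γ are dominant. The *translation operator* D_γ is the composition

$$V(\lambda)\otimes V(\mu)\hookrightarrow V(\lambda)\otimes V(\gamma)\otimes V(\mu-\gamma)\twoheadrightarrow V(\lambda+\gamma)\otimes V(\mu-\gamma).$$

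It is well defined up to a non-zero scalar. For γ = μ−λ, we denote it by

$$S_{\lambda,\mu}:V(\lambda)\otimes V(\mu)\longrightarrow V(\mu)\otimes V(\lambda).$$

**Theorem 1.3.** *Assume that S_{λ,μ} is invertible. Then, for every pair (λ′,μ′) ≽ (λ,μ), the map*

$$D_{\lambda'-\lambda}:V(\lambda)\otimes V(\mu)\longrightarrow V(\lambda')\otimes V(\mu')$$

*is injective.*

A fundamental weight ω_o is *cominuscule* if α_o has coefficient 1 in the highest root. Such weights exist in all types except G₂, F₄ and E₈.

**Theorem 1.4.** *Let λ be a non-negative multiple of a cominuscule weight, and let μ ≥ λ. Then S_{λ,μ} is invertible.*

**Corollary 1.5.** *Let ω be cominuscule, let k ≥ 0, and let γ, η be arbitrary dominant weights. Then there is an embedding of 𝔤-modules*

$$V(k\omega)\otimes V(k\omega+\gamma+\eta)\hookrightarrow V(k\omega+\gamma)\otimes V(k\omega+\eta).$$

We prove theorem 1.3 in section 2, and theorem 1.4 and its corollary in section 4.

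## 2. Composition of translation operators

### 2.1. The order

**Lemma 2.1.** *Let λ, μ, λ′, μ′ be dominant, with λ+μ = λ′+μ′. Put γ = λ′−λ and η = μ−λ′. Then (λ,μ) ≼ (λ′,μ′) if and only if γ and η lie in a common closed Weyl chamber.*

*Proof.* Since the sums are equal, the inequality of definition 1.1 for α says that λ′_α lies between λ_α and μ_α. This means that γ_α η_α ≥ 0. These inequalities hold for all α if γ and η lie in a common closed chamber.

Conversely, assume that they hold, and choose a closed chamber containing γ+η. For each root α which is positive for this chamber, we have γ_α+η_α ≥ 0 and γ_α η_α ≥ 0. Both numbers are therefore non-negative, so γ and η lie in this chamber. □

### 2.2. The factorisation

**Proposition 2.2.** *Assume that (λ,μ) ≼ (λ′,μ′), and let γ, η be as in lemma 2.1. Then the composition*

$$V(\lambda)\otimes V(\mu)\xrightarrow{D_\gamma}V(\lambda')\otimes V(\mu')\xrightarrow{D_\eta}V(\mu)\otimes V(\lambda)$$

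*is a non-zero multiple of S_{λ,μ}.*

*Proof.* The operator D_η is defined on V(λ′)⊗V(μ′), because λ′+η = μ and μ′−η = λ. By definition, the composition equals (m⊗1)∘(1⊗c), where

$$c:V(\mu)\hookrightarrow V(\gamma)\otimes V(\mu')\hookrightarrow V(\gamma)\otimes V(\eta)\otimes V(\lambda),$$

$$m:V(\lambda)\otimes V(\gamma)\otimes V(\eta)\twoheadrightarrow V(\lambda')\otimes V(\eta)\twoheadrightarrow V(\mu).$$

Put δ = γ+η = μ−λ. By lemma 2.1, a single element of the Weyl group makes both γ and η dominant. Thus δ is conjugate to the highest weight of V(γ)⊗V(η), and has multiplicity one in this module. We may therefore write

$$V(\gamma)\otimes V(\eta)=V(\delta)\oplus N,$$

where δ is not a weight of N.

By (PRV), the module V(μ) does not occur in V(λ)⊗N. Hence c is an injection into V(δ)⊗V(λ). Likewise, m vanishes on V(λ)⊗N and maps V(λ)⊗V(δ) onto V(μ). Up to non-zero scalars, these are the two maps defining S_{λ,μ}. □

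*Proof of theorem 1.3.* By proposition 2.2, the map D_η∘D_γ is invertible. Hence D_γ is injective. □

## 3. Dominant translations

Endow each simple module with a positive definite Hermitian form for which fᵢ is the adjoint of eᵢ. Choose the highest weight vectors of norm one. For dominant ξ and ζ, identify V(ξ+ζ) with the submodule of V(ξ)⊗V(ζ) generated by v_ξ⊗v_ζ. The projection onto this submodule is the orthogonal one.

If γ and μ−γ are dominant, define

$$\kappa_\gamma:V(\mu)\subset V(\gamma)\otimes V(\mu-\gamma)\xrightarrow{\,v_\gamma^*\otimes1\,}V(\mu-\gamma).$$

This map does not depend on λ.

**Lemma 3.1.** *Let λ, γ and μ−γ be dominant. Then D_γ is injective on V(λ)⊗V(μ) if and only if κ_γ is injective on K_λ(V(μ)).*

*Proof.* A morphism of finite-dimensional modules is injective if and only if it is injective on the vectors killed by all the eᵢ. Let s be such a vector of V(λ)⊗V(μ), and put u = (v_λ^*⊗1)(s).

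The composition of v_{λ+γ}^* with the projection V(λ)⊗V(γ) → V(λ+γ) is v_λ^*⊗v_γ^*. Therefore

$$(v_{\lambda+\gamma}^*\otimes1)(D_\gamma s)=(v_\lambda^*\otimes v_\gamma^*\otimes1)(s)=\kappa_\gamma(u).$$

It remains to apply (PRV) to the source and to the target of D_γ. □

For nested pairs, this reduces the hypothesis of theorem 1.3 to the case where the two weights differ by a fundamental weight.

**Proposition 3.2.** *Assume that S_{ξ,ξ+ωᵢ} is invertible for every dominant ξ and every i. Then V(λ)⊗V(μ) embeds in V(λ′)⊗V(μ′) whenever these weights are dominant, λ+μ = λ′+μ′ and λ ≤ λ′ ≤ μ′ ≤ μ.*

*Proof.* Suppose first that λ′ = λ+ωᵢ. Then λ ≤ μ−ωᵢ, so

$$K_\lambda(V(\mu))\subset K_{\mu-\omega_i}(V(\mu)).$$

By lemma 3.1 and the hypothesis for ξ = μ−ωᵢ, the map κ_{ωᵢ} is injective on the larger space. By lemma 3.1 again, D_{ωᵢ} is injective on V(λ)⊗V(μ).

In general, write λ′−λ as a sum of fundamental weights and move them one at a time. At each step, the first weight is at most λ′ and the second is at least μ′, so the first case applies. □

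## 4. The cominuscule case

Let λ = kω_o with ω_o cominuscule. Let δ be dominant, and put μ = λ+δ. We view V(μ) inside V(δ)⊗V(λ).

Let 𝔩 be the Levi subalgebra generated by the Cartan subalgebra and the e_j, f_j with j ≠ o. Let 𝔫 be the sum of the root spaces whose roots involve α_o with positive coefficient, and let 𝔫⁻ be the opposite subalgebra. This coefficient is always 1, so 𝔫 and 𝔫⁻ are abelian.

A simple module is graded by *depth*: the depth of a weight is the coefficient of α_o in its difference from the highest weight. The algebra 𝔫 lowers the depth by exactly one, and the part of depth zero is a simple 𝔩-module.

Let E be the part of depth zero of V(δ), and let p: V(δ) → E be the orthogonal projection. The parts of depth zero of V(λ) and of V(μ) are ℂv_λ and E⊗v_λ respectively.

### 4.1. A polynomial model

For w ∈ V(δ)⊗V(λ) and a ∈ V(λ), define polynomial functions of x ∈ 𝔫 by

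$$F_w(x)=(p\otimes v_\lambda^*)(\exp(x)\,w)\in E,\qquad \varphi_a(x)=v_\lambda^*(\exp(x)\,a)\in\mathbb C .$$

Let A be the space of the functions φ_a.

**Lemma 4.1.**

1. *We have F_w = 0 if and only if w is orthogonal to V(μ).*
2. *The map w ↦ F_w sends E⊗V(λ) onto E⊗A.*
3. *The space A is stable under the substitution x ↦ −x.*

*Proof.* (1) Since 𝔫 is abelian, its enveloping algebra is spanned by the powers of elements of 𝔫. Thus F_w vanishes if and only if U(𝔫)w is orthogonal to E⊗v_λ. Taking adjoints, this means that w is orthogonal to U(𝔫⁻)(E⊗v_λ), which is V(μ).

(2) The algebra 𝔫 kills E. Hence F_{e⊗a} = e·φ_a for e ∈ E.

(3) If a has depth j, then φ_a is homogeneous of degree j. Thus A is spanned by homogeneous polynomials. □

**Lemma 4.2.** *Every u ∈ K_λ(V(μ)) is the orthogonal projection on V(μ) of a vector of E⊗V(λ).*

*Proof.* By (PRV), we have u = (v_λ^*⊗1)(s) for some s ∈ V(λ)⊗V(μ) killed by all the eᵢ. For x ∈ 𝔫, the vector s is fixed by exp(x)⊗exp(x), so that

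$$(1\otimes\exp(x))\,s=(\exp(-x)\otimes1)\,s .$$

Write s = Σ_r a_r⊗b_r. Applying v_λ^* to the first factor and p⊗v_λ^* to the second, we obtain

$$F_u(x)=\sum_r\varphi_{a_r}(-x)\;(p\otimes v_\lambda^*)(b_r).$$

By lemma 4.1(3), this function belongs to E⊗A. By (2), it equals F_w for some w ∈ E⊗V(λ). By (1), the vector w−u is orthogonal to V(μ). □

### 4.2. Proof of theorem 1.4

The source and the target of S_{λ,μ} = D_δ have the same dimension. By lemma 3.1, it is thus enough to show that a vector u ∈ K_λ(V(μ)) with κ_δ(u) = 0 vanishes.

The equality κ_δ(u) = 0 says that u is orthogonal to v_δ⊗V(λ). We claim that u is orthogonal to all of E⊗V(λ).

For j ≠ o we have λ_j = 0, and so e_j u = 0. Suppose that u is orthogonal to e⊗V(λ) for some e ∈ E. Then, for j ≠ o and a ∈ V(λ),

$$\langle u,\,f_je\otimes a\rangle=\langle u,\,f_j(e\otimes a)\rangle-\langle u,\,e\otimes f_ja\rangle=\langle e_ju,\,e\otimes a\rangle=0 .$$

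The space E is generated from v_δ by these f_j, so the claim follows.

By lemma 4.2, the vector u is the orthogonal projection of some w ∈ E⊗V(λ). Therefore ⟨u,u⟩ = ⟨u,w⟩ = 0, and u vanishes. □

*Proof of corollary 1.5.* The weights γ and η both lie in the dominant chamber. By lemma 2.1, we have

$$(k\omega,\;k\omega+\gamma+\eta)\preccurlyeq(k\omega+\gamma,\;k\omega+\eta).$$

Apply theorems 1.4 and 1.3. □

*Remark.* For a general weight λ, the algebra 𝔫 must be replaced by a non-abelian nilradical. The analogue of A need not be stable under inversion in the corresponding group, so the proof of lemma 4.2 does not apply. We do not know whether S_{λ,μ} is always invertible, nor whether the conjecture would imply its invertibility.

## 5. Examples

### 5.1. Type A₂

Let V be the standard representation of 𝔰𝔩₃, and take λ = ω₁ and μ = ω₁+ω₂. The source of S_{λ,μ} is the space of tensors of V⊗V^*⊗V which are traceless in the last two factors. Its target is the space of those which are traceless in the first two. The operator is the orthogonal projection.

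Identify the target with the source by exchanging the outer factors. The source is

$$V(2\omega_1+\omega_2)\oplus V(2\omega_2)\oplus V(\omega_1).$$

The first summand is symmetric in the outer factors and the second is antisymmetric. Hence S_{λ,μ} acts on them by 1 and −1.

For the third, fix a unit vector v ∈ V. Put a = v⊗c and b = c⊗v, where c denotes the canonical element of V^*⊗V or of V⊗V^*. Then ⟨a,a⟩ = ⟨b,b⟩ = 3 and ⟨a,b⟩ = 1, and the exchange swaps a and b. The vector b−a/3 lies in the third summand, so the eigenvalue is

$$\frac{\langle b-a/3,\;a-b/3\rangle}{\langle b-a/3,\;b-a/3\rangle}=\frac{-8/9}{8/3}=-\frac13 .$$

Thus S_{λ,μ} is invertible, but it is not a multiple of the flip.

### 5.2. Type E₇

In Bourbaki's numbering, the cominuscule weight is ω₇. Take k = 1, γ = ω₁ and η = ω₂ in corollary 1.5. We obtain

$$V(\omega_7)\otimes V(\omega_1+\omega_2+\omega_7)\hookrightarrow V(\omega_1+\omega_7)\otimes V(\omega_2+\omega_7).$$

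The two weights on the right are not comparable for ≤, so this pair is not nested in the sense of proposition 3.2. The inclusion comes from the factorisation of the full exchange operator in proposition 2.2.
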